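# A direct proof of the Kodama–Williams classification of KP soliton patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodama and Williams showed that the pattern of a regular KP soliton as $t\to\pm\infty$ can be drawn from the Le-diagram of its positroid cell. We give a short proof by linear algebra. On each line that could carry a soliton, the sign of a cubic polynomial reduces the presence of the soliton to one of three rank conditions. These three conditions describe the vertical, diagonal and horizontal edges of the Kodama–Williams graph.

## 1. Introduction

A real $k\times n$ matrix $A$ of rank $k$ and parameters $\kappa_1<\dots<\kappa_n$ determine a soliton solution of the KP equation. Let $\mathcal M$ be the set of *bases*, the $k$-sets $J$ whose maximal minor $\Delta_J(A)$ is nonzero. The *asymptotic contour plots* $\mathcal C_\pm$, which describe the wave crests as $t\to\pm\infty$, are the loci in $\mathbb R^2$ where
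$$
\max_{J\in\mathcal M}\ \sum_{c\in J}\bigl(\kappa_cx+\kappa_c^2y\pm\kappa_c^3\bigr)
$$
is not locally affine. A basis attaining the maximum is called *dominant*. The main theorem of Kodama and Williams [KW, Theorems 8.5 and 8.9] constructs $\mathcal C_\pm$ explicitly when $A$ is totally nonnegative, that is, when all $\Delta_J(A)\ge0$.

**Previous work.** Biondini–Chakravarty [BC] and Chakravarty–Kodama [CK] classified the unbounded solitons. Dimakis and Müller-Hoissen [DM] treated $k=1$.

The proof in [KW] is an induction on the rows of the Le-diagram. It takes as input the classification of unbounded solitons and an analysis of resonant vertices. It embeds the smaller contour plot in the larger one, determines the new vertices, their colours and their order, and compares the result with a parallel induction on graphs. The extension to the whole real Grassmannian [KW2, Theorem 10.6] uses the same induction, and this is the simplest earlier proof I know of.

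Later work describes the plots of the top cell by polyhedral subdivisions and zonotopal tilings [KK, GPW], and carries the methods of [KW] to other equations [NHPR].

**What is new.** The theorem is due to Kodama and Williams; the proof is new. We express every pipe label of the Le-diagram as a rank threshold of $A$, and read the entire plot from these numbers. There is no induction on contour plots. The unbounded solitons and the shapes of the vertices come out as conclusions. The proof needs neither generic $\kappa$ nor an irreducible cell.

No result of [KW] is used. Beyond elementary linear algebra, we need two textbook facts.

* **Greedy rule** (see [E]). If the columns have distinct weights, the unique basis of maximum weight consists of the columns that are not in the span of the heavier columns.
* **Three-term Plücker relation.** For $a<b<c<d$ outside a $(k-2)$-set $T$, write $\Delta_{ab}=\Delta_{T\cup\{a,b\}}$, and so on. Then $\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}$.

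**Credit for ideas.** The cases $m=0,n$ of our rank conditions are those of [BC]. Lemma 1 is a local rule in the style of Fomin's growth diagrams. Other ways of recording ranks or vanishing minors in such diagrams appear in [Kn, TW]. Lemma 3 is essentially due to Postnikov [P], and is reproved here.

## 2. The theorem

We follow the conventions of [KW]. Intervals such as $[a,b)$ are intervals of integers. The columns of $A$ are $A_1,\dots,A_n$, and $\langle U\rangle$ is the span of the columns indexed by $U$. We write
$$a\parallel b \pmod U$$
if $A_a$ and $A_b$ are nonzero and proportional modulo $\langle U\rangle$. This relation is symmetric, and is equivalent to $A_a\in\langle U\cup b\rangle\setminus\langle U\rangle$.

**The permutation.** Let $I_r$ be the lexicographically first basis for the order $r<r+1<\dots<n<1<\dots<r-1$. The set $I=I_1=\{i:A_i\notin\langle[1,i)\rangle\}$ is the set of *pivots*. The permutation $\pi$ of $A$ has $\pi(h)=r$ when $h\in I_{r+1}\setminus I_r$, and fixes all other $h$. Thus, for $r\ne h$ and with indices read cyclically,
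$$
\pi(h)=r\iff r\parallel h\pmod{\{r+1,\dots,h-1\}}.\tag{1}
$$

**Diagrams.** The Young diagram $Y_I$ has rows $i\in I$, increasing downward, and columns $j\notin I$, increasing leftward. It has a box $(i,j)$ whenever $i<j$. A filling of $Y_I$ by $0$ and $+$ is a *Le-diagram* if no $0$ has both a $+$ above it in its column and a $+$ to its left in its row.

Any filling defines pipes running north and west. At a $0$, two pipes cross. At a $+$ there are two elbows, one joining east to north and one joining south to west. Pipe $c$ starts at the southeast end of row or column $c$. We write $E,S,W,N$ for the pipe labels on the four sides of a box, so
$$(W,N)=(E,S)\ \text{ at a }0,\qquad (W,N)=(S,E)\ \text{ at a }+.$$
The permutation of the filling sends $c$ to the label of the pipe leaving at the northwest end of row or column $c$.

The positroid cell of a totally nonnegative $A$ is indexed by the Le-diagram $L$ of shape $Y_I$ with permutation $\pi$. Its existence and uniqueness will also follow from our proof.

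**The graph $G_-(L)$.** At each $+$, put a white vertex on the east–north elbow and a black vertex on the south–west elbow, and join them by a *diagonal* edge.

```
        0                     +

        N                     N
        |                     |
  W ----|---- E               ○---- E
        |                    /
        S             W ----●
                            |
                            S
```

Erase each pipe up to its first elbow, or entirely if it has none. The northwest end of pipe $c$ is boundary vertex $c$. Crossings are not vertices, and bivalent vertices are suppressed.

*Trip $c$* starts at boundary vertex $c$, turns right at black vertices and left at white ones, and goes straight through crossings. The *trip permutation* sends $c$ to the endpoint of trip $c$. It fixes isolated boundary vertices.

**The graph $G_+(L)$.** Put $c^*=\iota(c)=n+1-c$. Let $A^*$ be $A$ with its columns reversed, and with one row negated if this is needed to keep the minors nonnegative. Let $L^*$ be its Le-diagram. By (1), its permutation is $\pi^*=\iota\pi^{-1}\iota$. The graph $G_+(L)$ is the mirror image of $G_-(L^*)$, with each boundary label $c$ replaced by $\pi(c^*)$.

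Finally, define lines and points
$$
\ell_{ab}:\ x+(\kappa_a+\kappa_b)y=\kappa_a^2+\kappa_a\kappa_b+\kappa_b^2,
$$
$$
v_{abc}=\bigl(-\kappa_a\kappa_b-\kappa_a\kappa_c-\kappa_b\kappa_c,\ \ \kappa_a+\kappa_b+\kappa_c\bigr).
$$
Repeated indices are allowed in $v_{abc}$. In the terminology of [KW], $\ell_{ab}$ has slope $\kappa_a+\kappa_b$.

**Theorem.** *Let $A$ be totally nonnegative, with permutation $\pi$ and Le-diagram $L$, and let $\kappa_1<\dots<\kappa_n$.*

**(a)** *The trip permutation of $G_-(L)$ is $\pi$. Every edge lies on two distinct trips $a,b$; call $\{a,b\}$ its type. The edges at a trivalent vertex have types $\{a,b\},\{a,c\},\{b,c\}$ for some $a,b,c$.*

**(b)** *Place each such vertex at $v_{abc}$ and draw each edge of type $\{a,b\}$ along $\ell_{ab}$. Send boundary vertices at the ends of rows to $y=+\infty$, and those at the ends of columns to $y=-\infty$. The resulting drawing is $\mathcal C_-$. Across an edge of type $\{a,b\}$, the dominant basis changes by exchanging $a$ and $b$. A white vertex has exactly one edge going up, and a black vertex has exactly one edge going down.*

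**(c)** *The same statements hold for $G_+(L)$ and $\mathcal C_+$, with $-v_{abc}$ and $-\ell_{ab}$ in place of $v_{abc}$ and $\ell_{ab}$.*

## 3. Pipe labels are rank thresholds

For any $A$ of rank $k$, define
$$
\begin{aligned}
P_i(m)&=\max\{c\le m: A_i\in\langle[1,i)\cup[c,m]\rangle\} &&(i\in I,\ i\le m\le n),\\
Q_j(m)&=\max\{c\le j: A_j\in\langle[1,m]\cup[c,j)\rangle\} &&(j\notin I,\ 0\le m<j).
\end{aligned}
$$
Then $i\le P_i(m)\le m$ and $m<Q_j(m)\le j$. For $a<b$ and $0\le m\le n$, put
$$
U_{ab}(m)=\begin{cases}
[1,m]\cup(a,b)& \text{if } m<a,\\
[1,a)\cup(m,b)& \text{if } a\le m<b,\\
[1,a)\cup(b,m]& \text{if } b\le m.
\end{cases}
$$
The relation $a\parallel b\pmod{U_{ab}(m)}$ holds exactly in the following three cases:

* **(V)** $m<a$, $\ b\notin I$, and $Q_b(m)=a$;
* **(D)** $a\le m<b$, $\ a\in I$, $\ b\notin I$, and $P_a(b-1)\le m<P_a(b)$;
* **(H)** $b\le m$, $\ a\in I$, and $P_a(m)=b$.

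This only restates the definitions. With $U=U_{ab}(m)$, read the relation as $A_b\in\langle U\cup a\rangle\setminus\langle U\rangle$ in the first case, and as $A_a\in\langle U\cup b\rangle\setminus\langle U\rangle$ in the other two. It forces $b\notin I$ when $U\subseteq[1,b)$, and $a\in I$ when $U\supseteq[1,a)$.

Comparing the cases $m=n$ and $m=0$ with (1) gives
$$
P_i(n)=\pi(i),\qquad Q_j(0)=\pi(j).\tag{2}
$$

**Lemma 1.** *There is a filling $D$ of $Y_I$ whose pipe labels at each box $(i,j)$ are*
$$
E=P_i(j-1),\qquad W=P_i(j),\qquad S=Q_j(i),\qquad N=Q_j(i-1).\tag{3}
$$
*Its permutation is $\pi$, and $E<S$ at every $+$.*

*Proof.* Write the numbers (3) on the sides of each box. If $m>i$ is a pivot, then $P_i(m)=P_i(m-1)$, because $A_m$ occurs in no linear relation among $A_1,\dots,A_m$. If $1\le m<j$ is not a pivot, then $Q_j(m)=Q_j(m-1)$, because $A_m\in\langle[1,m)\rangle$. So adjacent boxes agree on their common side. For the same reason the southeast border carries $P_i(i)=i$ and $Q_j(j-1)=j$, and the northwest border carries the values (2).

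Fix a box $(i,j)$. For $i<c\le j$, let $U=[1,i)\cup[c,j)$. Compute $\dim\langle U\cup\{i,j\}\rangle-\dim\langle U\rangle$ by adjoining $i$ and $j$ in the two possible orders. This gives
$$
\mathbf 1_{E<c}+\mathbf 1_{S<c}=\mathbf 1_{N<c}+\mathbf 1_{W<c}.
$$
All four numbers lie in $[i,j]$, so $\{E,S\}=\{N,W\}$ as multisets.

Put $0$ in the box if $(W,N)=(E,S)$, and $+$ otherwise. The numbers (3) are then constant along pipes, so they are the pipe labels. The definition of $P_i$ gives $E\le W$, so $E<W=S$ at a $+$. ∎

Positivity enters only through the next lemma.

**Lemma 2.** *If $A$ is totally nonnegative, then $E<S$ at every box of $D$.*

*Proof.* The two pipes in a box are distinct, so otherwise some box $(i,j)$ has $i<S<E<j$. By (H) and (V),
$$
i\parallel E \pmod{U_1},\qquad S\parallel j\pmod{U_2},
$$
where $U_1=[1,i)\cup(E,j)$ and $U_2=[1,i]\cup(S,j)\supseteq U_1\cup\{i,E\}$.

Choose a basis of $\langle U_1\rangle$ inside $U_1$. Adjoin $E$, and extend inside $U_2$ to a basis of $\langle U_2\rangle$. Adjoin $S$, and extend to a basis $T\sqcup\{S,E\}\in\mathcal M$.

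By the two displayed relations, neither $i$ nor $j$ is ever chosen, and replacing $E$ by $i$, or $S$ by $j$, gives another basis. Also $T\cup\{i,E\}$ is dependent, since $\langle T\rangle\supseteq\langle U_1\rangle$. Hence
$$
0=\Delta_{iE}\Delta_{Sj}=\Delta_{iS}\Delta_{Ej}+\Delta_{ij}\Delta_{SE}>0,
$$
a contradiction. ∎

**Lemma 3.** *A filling is a Le-diagram if and only if $E<S$ at every box. A Le-diagram is determined by its shape and permutation.*

*Proof.* The pipes start in increasing order from northeast to southwest. So if $E>S$ at some box, its two pipes crossed at an earlier $0$. To meet again, the pipe that left that $0$ westward had to turn north, and the other had to turn west. That $0$ therefore has a $+$ to its left and a $+$ above it.

Conversely, suppose $E<S$ everywhere. Then $W\ge E$ and $N\le S$ everywhere. Suppose a $0$ at $(i,j)$, with labels $E<S$, has a nearest $+$ to its left at $(i,j')$ and a nearest $+$ above it at $(i',j)$. Pipe $E$ leaves $(i,j')$ northward, and pipe $S$ leaves $(i',j)$ westward. So the box $(i',j')$ has south label at most $E$ and east label at least $S$, a contradiction.

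Finally, in a Le-diagram $E=\min(N,W)$ and $S=\max(N,W)$. Working inward from the northwest border recovers all labels, and hence all entries. ∎

Thus, for totally nonnegative $A$, we have **$D=L$, and the pipe labels of $L$ are given by (3).**

## 4. The contour plot along one line

For $a<b$, parametrize $\ell_{ab}$ by
$$
z\longmapsto\bigl(-\kappa_a\kappa_b-(\kappa_a+\kappa_b)z,\ \ \kappa_a+\kappa_b+z\bigr).
$$
The point moves upward as $z$ increases, and equals $v_{abc}$ at $z=\kappa_c$. Put $\kappa_0=-\infty$ and $\kappa_{n+1}=+\infty$. For $0\le m\le n$, let $\sigma_{ab}(m)$ be the *piece* of $\ell_{ab}$ on which $\kappa_m\le z\le\kappa_{m+1}$.

**Lemma 4.** *For any $A$ of rank $k$, the plot $\mathcal C_-$ is the union of the pieces $\sigma_{ab}(m)$ that satisfy (V), (D) or (H). Across such a piece, the dominant basis changes by exchanging $a$ and $b$.*

*Proof.* Give column $c$ the weight $\phi_c=\kappa_cx+\kappa_c^2y-\kappa_c^3$. Then $\ell_{ab}$ is the line $\phi_a=\phi_b$. These lines are distinct, since the equation of $\ell_{ab}$ determines $\kappa_a+\kappa_b$ and $\kappa_a\kappa_b$.

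By the greedy rule, the dominant basis is constant on each region of this line arrangement. So $\mathcal C_-$ is a union of closed edges of the arrangement, and we may ignore finitely many points. It therefore suffices to test a point interior to $\sigma_{ab}(m)$ that lies on no other line. At that point,
$$
\phi_c-\phi_a=-(\kappa_c-\kappa_a)(\kappa_c-\kappa_b)(\kappa_c-z).
$$
As a cubic in $\kappa_c$, this is positive exactly to the left of its smallest root and between its other two roots. So the set of columns heavier than $a$ and $b$ is $U=U_{ab}(m)$.

Crossing the line interchanges $a$ and $b$, which are adjacent in the order of weights. The greedy decisions for all other columns are unaffected. If $A_a,A_b$ are independent modulo $\langle U\rangle$, or if one of them lies in $\langle U\rangle$, the decisions for $a$ and $b$ are unaffected too.

In the remaining case $a\parallel b\pmod U$, and only the heavier of the two is chosen. The maximum then changes by the nonconstant function $\pm(\phi_a-\phi_b)$, so the point lies in $\mathcal C_-$. ∎

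## 5. Proof of the theorem

We keep the bivalent vertices until the end of part (b).

**(a)** A trip moving backward along a pipe meets a white vertex from the north and turns east, or meets a black vertex from the west and turns south. So trip $c$ follows pipe $c$ backward to its first elbow. The vertex there is bivalent, and the trip takes the diagonal.

A trip entering a $+$ from the east also takes the diagonal, and leaves to the west. One entering from the south takes the diagonal and leaves to the north. Hence trip $c$ continues along row or column $c$, through all its diagonals, and ends at boundary vertex $\pi(c)$.

Now let $(i,j)$ be a $+$, with labels $i\le E<S\le j$. Let $(i,j')$ be the next $+$ to its left and $(i',j)$ the next $+$ above it. Put $j'=n+1$ or $i'=0$ if there is none. Assign to $(i,j)$ its diagonal, the horizontal edge leaving it westward, and the vertical edge leaving it northward. Every edge is assigned to exactly one $+$.

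By the description of the trips, these edges have types $\{i,j\}$, $\{i,S\}$ and $\{E,j\}$. The edge arriving from the east has type $\{i,E\}$, and is absent exactly when $E=i$. The edge arriving from the south has type $\{S,j\}$, and is absent exactly when $S=j$. This proves (a).

**(b)** Place the white vertex of $(i,j)$ at $v_{iEj}$ and its black vertex at $v_{iSj}$. For trivalent vertices these are the prescribed positions. The box $(i,j')$ has east label $S$, and $(i',j)$ has south label $E$. So the three edges assigned to $(i,j)$ are drawn as follows, with an index $0$ or $n+1$ denoting an end at infinity.

| Edge | Lower end | Upper end | Pieces covered |
|---|---|---|---|
| vertical | $v_{i'Ej}$ | $v_{iEj}$ | $\sigma_{Ej}(m)$ for $i'\le m<i$ |
| diagonal | $v_{iEj}$ | $v_{iSj}$ | $\sigma_{ij}(m)$ for $E\le m<S$ |
| horizontal | $v_{iSj}$ | $v_{iSj'}$ | $\sigma_{iS}(m)$ for $j\le m<j'$ |

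We compare this table with Lemma 4, using (3).

* As $m$ decreases, $Q_j(m)$ starts at $j$ and changes only at the $+$ boxes of column $j$. It equals $E$ for $i'\le m<i$. So the vertical edges cover exactly the pieces satisfying (V).
* The inequality $P_i(j-1)\le m<P_i(j)$ reads $E\le m<W$. It has no solution at a $0$, and reads $E\le m<S$ at a $+$. So the diagonals cover exactly the pieces satisfying (D).
* As $m$ increases, $P_i(m)$ starts at $i$ and changes only at the $+$ boxes of row $i$. It equals $S$ for $j\le m<j'$. So the horizontal edges cover exactly the pieces satisfying (H).

Each of these pieces is covered once. By Lemma 4, the drawing is $\mathcal C_-$, with the stated changes of dominant basis.

The table also shows that at a white vertex the diagonal goes up and the other edges go down. At a black vertex the reverse holds. At a bivalent vertex both edges have type $\{i,j\}$, so they join into one straight edge when the vertex is suppressed. This proves (b).

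**(c)** Put $\lambda_{c^*}=-\kappa_c$, so that $\lambda_1<\dots<\lambda_n$. Then
$$
\kappa_cx+\kappa_c^2y+\kappa_c^3=\lambda_{c^*}(-x)+\lambda_{c^*}^2y-\lambda_{c^*}^3.
$$
So $\mathcal C_+$ for $(A,\kappa)$ is obtained from $\mathcal C_-$ for $(A^*,\lambda)$ by the reflection $x\mapsto-x$ and the relabelling $c\mapsto c^*$. The reflection preserves up and down. It sends $v_{a^*b^*c^*}(\lambda)$ to $-v_{abc}(\kappa)$, and $\ell_{a^*b^*}(\lambda)$ to $-\ell_{ab}(\kappa)$.

Reflecting a graph reverses its trips. Thus trip $c$ of $G_-(L^*)$ becomes the trip of $G_+(L)$ from $\pi(\pi^*(c)^*)=c^*$ to $\pi(c^*)$. So $G_+(L)$ has trip permutation $\pi$, and its edge types are those of $G_-(L^*)$ relabelled by $c\mapsto c^*$. Now (c) follows from (a) and (b) for $(A^*,\lambda)$. ∎

## 6. An example and two complements

**Example.** Take
$$A=\begin{pmatrix}1&0&-1&-1\\0&1&1&1\end{pmatrix},\qquad \kappa=(0,1,2,4).$$
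The boxes $(2,3),(2,4),(1,3),(1,4)$ have $(E,S)=(2,3),(3,4),(1,2),(2,3)$, respectively. The first three contain $+$ and the last contains $0$, so $\pi=(2,4,1,3)$.

The plot $\mathcal C_-$ has a black vertex $v_{123}=(-2,3)$ and a white vertex $v_{234}=(-14,7)$, joined by an edge of type $\{2,3\}$. Rays of types $\{1,2\}$ and $\{2,4\}$ go up, and rays of types $\{1,3\}$ and $\{3,4\}$ go down. The rays of types $\{1,2\}$ and $\{3,4\}$ cross.

**Crossings.** As [KW] observe, which edges cross depends on $\kappa$. However, edges of different types that share an index meet only at a common vertex of the graph.

To see this, note that they can meet only at a point $v_{abc}$ with $a<b<c$. By (V), (D) and (H), pieces on two of the lines $\ell_{ab},\ell_{ac},\ell_{bc}$ can be present there only if $(a,c)$ is a box. In terms of the labels of that box:

* a piece of $\ell_{ab}$ requires $b\in\{E,W\}$;
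* a piece of $\ell_{bc}$ requires $b\in\{N,S\}$;
* a piece of $\ell_{ac}$ requires a $+$.

Any two of these force a $+$ with $b\in\{E,S\}$. The pieces present then belong to the three edges at the corresponding vertex. Moreover, distinct trivalent vertices have distinct triples $\{a,b,c\}$. They therefore occupy distinct points when the sums $\kappa_a+\kappa_b+\kappa_c$ are distinct, as [KW] assume.

**Dropping positivity.** The proofs of (a) and (b) use only Lemmas 1 and 4; Lemmas 2 and 3 serve only to identify $D$ with $L$. So (a) and (b) hold for every real matrix of rank $k$, with the filling $D$ of Lemma 1 in place of $L$. In this generality, [KW2] obtains a description of $\mathcal C_-$ through the Deodhar decomposition. Here the diagram is read directly from the ranks in (3).
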